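\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\lspan}{span}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of the Schur-Horn theorem for unbounded operators]{A short proof of the Schur-Horn theorem for unbounded operators with discrete spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bownik, Jasper, and Siudeja showed that weak majorization describes the diagonals of a self-adjoint operator which is bounded from below and has discrete spectrum. We give a short, self-contained proof of their theorem and of its more general diagonal to diagonal form for symmetric operators. The basis is produced by a single sequence of plane rotations, one for each diagonal entry, and its completeness follows from a telescoping product. The proof needs neither the finite dimensional Schur-Horn theorem nor a division into cases according to the behavior of partial sums.
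\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Schur \cite{schur} and Horn \cite{horn}, the possible diagonals of a hermitian matrix are the sequences majorized by its eigenvalues. Infinite dimensional versions were found by Gohberg and Markus \cite{gm} and Arveson and Kadison \cite{ak} for positive trace class operators, by Kadison \cite{k1,k2} for projections, and by Kaftal and Weiss \cite{kw} and Loreaux and Weiss \cite{lw} for positive compact operators. Bownik, Jasper, and Siudeja \cite{bjs} took up the case of unbounded operators with discrete spectrum. Their diagonal to diagonal technique later became a tool in the work of Bownik and Jasper \cite{bj1,bj2,bj3} on bounded self-adjoint operators.

The purpose of this paper is to give a short proof of the main theorem of \cite{bjs}. Let $\Hil$ be a real or complex Hilbert space with an orthonormal basis $\{v_i\}_{i\in\N}$. For a real sequence $\boldsymbol\la=\{\la_i\}_{i\in\N}$, let $\diag\boldsymbol\la$ be the self-adjoint operator which sends $v_i$ to $\la_iv_i$. Its domain consists of all $f\in\Hil$ with $\sum_i\la_i^2|\langle f,v_i\rangle|^2<\infty$. Throughout, $\lspan$ denotes the set of finite linear combinations.

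\begin{thm}[{\cite[Theorem 1.1]{bjs}}]\label{unb}
Let $\boldsymbol\la=\{\la_i\}_{i\in\N}$ and $\mathbf d=\{d_i\}_{i\in\N}$ be nondecreasing unbounded sequences such that
\begin{equation}\label{maj}
\delta_k:=\sum_{i=1}^k(d_i-\la_i)\ge0\qquad\text{for all }k\in\N,
\end{equation}
and let $E=\diag\boldsymbol\la$. Then $\Hil$ has an orthonormal basis $\{e_i\}_{i\in\N}\subset\lspan\{v_i\}_{i\in\N}$ with $\langle Ee_i,e_i\rangle=d_i$ for all $i\in\N$.
\end{thm}

The only earlier proof known to us is the original one. It uses the finite dimensional Schur-Horn theorem and thirteen intermediate results. After a reduction to $\delta_k>0$, it separates the cases $\liminf\delta_k=0$ and $\liminf\delta_k>0$, divides the latter in two, and reaches $\mathbf d$ in each case through auxiliary diagonals.

We use one construction for all $\boldsymbol\la$ and $\mathbf d$. Shift both sequences so that they are positive. At step $n$, rotate the $n$th vector with a later vector so that the $n$th diagonal entry becomes $d_n$. The later vector is chosen by the following rule:
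\begin{center}
\emph{take the first $m>n$ whose current diagonal entry is at least $\min(d_m,2d_n)$.}
\end{center}
The entries that are skipped lie below their targets, so majorization is preserved. The entry that is chosen is large, so at most a fraction $\max(d_n/d_m,1/2)$ of the $n$th vector, in squared norm, is passed on to position $m$. Successive fractions multiply to zero, and this makes the resulting orthonormal sequence complete.

Several ingredients come from earlier work. Fixing one diagonal entry per rotation is the method of Chan and Li \cite{cl} for matrices. Dhillon, Heath, Sustik, and Tropp \cite{dhst} extended it to an arbitrary initial diagonal. Transfers between an entry below its target and a nearest entry above its target go back to Hardy, Littlewood, and P\'olya \cite{hlp}. Infinite sequences of such moves were used by Markus \cite{markus} and by Kaftal and Weiss \cite{kw}, who characterized completeness in terms of the coefficients of the moves. From \cite{bjs} we take the $2\times2$ lemma (Lemma 2.7 there), the idea of deducing completeness from a vanishing product (Lemma 3.1), and the use of a partner twice as large as the target (proof of Lemma 4.1). What is new is the rule above, together with the observation that the ratios $d_n/d_m$ control the loss and telescope. This makes the asymptotic behavior of $\delta_k$ irrelevant. No result from the cited papers is assumed.

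In Section \ref{S2} we state the general form of the theorem and prove the $2\times2$ lemma. Section \ref{S3} contains the proof of the theorem. Section \ref{S4}, which the proof does not depend on, illustrates the rule and shows that the construction also recovers the result of \cite{bjs} for bounded sequences.

\section{Diagonal to diagonal theorem and convex moves}\label{S2}

Let $E$ be a symmetric operator with dense domain $\mathcal D\subset\Hil$, and write
\[
q(f)=\langle Ef,f\rangle\qquad\text{for }f\in\mathcal D.
\]
Theorem \ref{unb} is the case $E=\diag\boldsymbol\la$, $f_i=v_i$, of the following result.

\begin{thm}[{\cite[Theorem 2.1]{bjs}}]\label{d2d}
Let $\boldsymbol\la$ and $\mathbf d$ be nondecreasing unbounded sequences satisfying \eqref{maj}. Suppose that $\{f_i\}_{i\in\N}\subset\mathcal D$ is orthonormal and $q(f_i)=\la_i$ for all $i\in\N$. Then there is an orthonormal sequence $\{e_i\}_{i\in\N}\subset\lspan\{f_i\}_{i\in\N}$ such that
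\[
\overline{\lspan}\{e_i\}_{i\in\N}=\overline{\lspan}\{f_i\}_{i\in\N}
\qquad\text{and}\qquad q(e_i)=d_i\quad\text{for all }i\in\N.
\]
\end{thm}

We need only one lemma, a variant of \cite[Lemma 2.7]{bjs}. The rotation which it describes is called a \emph{convex move}.

\begin{lem}\label{move}
Let $u,v\in\mathcal D$ be orthonormal and let $q(u)\le d\le q(v)$. Then $\lspan\{u,v\}$ has an orthonormal basis $\{e,w\}$ such that
\[
q(e)=d,\qquad q(w)=q(u)+q(v)-d,
\]
and the number $t=|\langle u,w\rangle|^2\in[0,1]$ satisfies
\begin{equation}\label{weight}
(1-t)q(u)+tq(v)\le d.
\end{equation}
\end{lem}

\begin{proof}
Replacing $v$ by $-v$ if necessary, assume that $\beta:=\operatorname{Re}\langle Eu,v\rangle\ge0$. For each $t\in[0,1]$ the vectors
\[
e=\sqrt{1-t}\,u+\sqrt t\,v,\qquad w=\sqrt t\,u-\sqrt{1-t}\,v
\]
are orthonormal, $|\langle u,w\rangle|^2=t$, and
\[
q(e)=(1-t)q(u)+tq(v)+2\beta\sqrt{t(1-t)},\qquad q(e)+q(w)=q(u)+q(v).
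\]
As $t$ runs from $0$ to $1$, the value $q(e)$ moves continuously from $q(u)$ to $q(v)$. Choose $t$ with $q(e)=d$. Then \eqref{weight} holds because $\beta\ge0$.
\end{proof}

\section{A single sequence of convex moves}\label{S3}

\begin{proof}[Proof of Theorem \ref{d2d}]
Adding a multiple of the identity to $E$, and the same constant to $\boldsymbol\la$ and $\mathbf d$, we may assume that all $\la_i$ and $d_i$ are positive.

\medskip
\noindent\emph{Construction.}
Before step $n$ we shall have an orthonormal sequence
\begin{equation}\label{stage}
e_1,\ldots,e_{n-1},\ f^{(n)}_n,\ f^{(n)}_{n+1},\ldots
\end{equation}
in $\lspan\{f_i\}_{i\in\N}$, with $q(e_i)=d_i$ for $i<n$. The numbers $\la^{(n)}_i:=q(f^{(n)}_i)$, $i\ge n$, will form a positive unbounded sequence, not necessarily monotone, such that
\begin{equation}\label{inv}
\delta^{(n)}_k:=\sum_{i=n}^k\big(d_i-\la^{(n)}_i\big)\ge0\qquad\text{for all }k\ge n.
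\end{equation}
For $n=1$ take $f^{(1)}_i=f_i$.

Given \eqref{stage}, let $m=m(n)$ be the smallest index $m>n$ such that
\begin{equation}\label{rule}
\la^{(n)}_m\ge\min(d_m,2d_n).
\end{equation}
It exists since $\{\la^{(n)}_i\}_{i\ge n}$ is unbounded. We have $\la^{(n)}_n\le d_n$ by \eqref{inv}, and $d_n\le\la^{(n)}_m$ by \eqref{rule}. Hence Lemma \ref{move} applies with $u=f^{(n)}_n$, $v=f^{(n)}_m$, and $d=d_n$. Set
\[
e_n=e,\qquad f^{(n+1)}_m=w,\qquad f^{(n+1)}_i=f^{(n)}_i\quad\text{for }i>n,\ i\ne m.
\]
This gives an orthonormal sequence \eqref{stage} for $n+1$, with $q(e_n)=d_n$. The only later entry that changes is
\begin{equation}\label{update}
\la^{(n+1)}_m=\la^{(n)}_n+\la^{(n)}_m-d_n\ge\la^{(n)}_n,
\end{equation}
so the entries remain positive and unbounded. If $n<k<m$, then every term of $\delta^{(n+1)}_k$ is positive, by the minimality of $m$. If $k\ge m$, then $\delta^{(n+1)}_k=\delta^{(n)}_k$ by \eqref{update}. Thus \eqref{inv} holds for $n+1$.

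By induction we obtain an orthonormal sequence $\{e_n\}_{n\in\N}\subset\lspan\{f_i\}_{i\in\N}$ with $q(e_n)=d_n$. Since $\la^{(n)}_n>0$, the inequalities \eqref{weight} and \eqref{rule} also give
\begin{equation}\label{tn}
t_n:=\big|\big\langle f^{(n)}_n,f^{(n+1)}_{m(n)}\big\rangle\big|^2
\le\frac{d_n}{\la^{(n)}_{m(n)}}\le\max\bigg(\frac{d_n}{d_{m(n)}},\frac12\bigg).
\end{equation}

\medskip
\noindent\emph{Completeness.}
Let $P$ be the orthogonal projection onto $\{e_n:n\in\N\}^\perp$. It remains to show that $Pf_i=0$ for all $i$. At step $n$ both $u$ and $v$ lie in $\lspan\{e_n,w\}$, and $Pe_n=0$. Therefore $Pu=\langle u,w\rangle Pw$ and $Pv=\langle v,w\rangle Pw$. The other vectors do not change, so
\[
\|Pf^{(n)}_n\|^2=t_n\|Pf^{(n+1)}_{m(n)}\|^2
\qquad\text{and}\qquad
\|Pf^{(n)}_i\|\le\|Pf^{(n+1)}_i\|\quad\text{for all }i>n.
\]
Put $r_i=\|Pf^{(i)}_i\|^2\le1$. The second relation shows that $\|Pf^{(n)}_i\|^2\le r_i$ whenever $n\le i$. Consequently,
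\begin{equation}\label{rec}
\|Pf_i\|^2\le r_i\qquad\text{and}\qquad r_n\le t_n\,r_{m(n)}\qquad\text{for all }i,n\in\N.
\end{equation}
Fix $i$, and define $n_0<n_1<\cdots$ by $n_0=i$ and $n_{j+1}=m(n_j)$. Iterating \eqref{rec} and using \eqref{tn}, we get
\[
\|Pf_i\|^2\le\prod_{j=0}^\infty\max\bigg(\frac{d_{n_j}}{d_{n_{j+1}}},\frac12\bigg).
\]
Every factor is at most $1$. If infinitely many factors equal $1/2$, the product is zero. Otherwise there is $J$ such that the factors with $j\ge J$ equal $d_{n_j}/d_{n_{j+1}}$, and their product telescopes to $\lim_{j\to\infty}d_{n_J}/d_{n_j}=0$. Hence $Pf_i=0$.
\end{proof}

This also completes the proof of Theorem \ref{unb}.

\section{Remarks and Examples}\label{S4}

\subsection{Examples explaining the rule}
The most obvious partner for the $n$th vector is the first later vector whose entry is at least $d_n$. This choice can lose completeness. If $E=\diag(1,2,3,\ldots)$ and $d_n=n+1$, it gives $e_n=\pm v_{n+1}$, and $v_1$ is passed on forever. The rule \eqref{rule} instead selects $m(1)=4$ and gives $e_1=\sqrt{2/3}\,v_1+\sqrt{1/3}\,v_4$.

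Both terms of the minimum in \eqref{rule} are needed. In the example above no index satisfies $\la_m\ge d_m$. On the other hand, for $\boldsymbol\la=(1,3,5,7,\ldots)$ and $\mathbf d=(2,2,5,7,\ldots)$ the threshold $2d_1$ alone would select $m(1)=3$. All remaining entries would then exceed $d_2$.

\subsection{By-products of the proof}
The monotonicity of $\boldsymbol\la$ was used only to bound it from below. Hence Theorem \ref{d2d} holds for every $\boldsymbol\la$ that is bounded from below, is unbounded from above, and satisfies \eqref{maj}. The operator entered only through the hermitian form $\langle Ef,g\rangle$ on $\lspan\{f_i\}_{i\in\N}$. So the theorem holds equally for hermitian forms, such as the Dirichlet integral on $H^1(\Omega)\subset L^2(\Omega)$. Finally, each $e_n$ is a real linear combination of the vectors $f_i$, even when $\Hil$ is complex.

\subsection{Bounded sequences with conservation of mass}
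One intermediate result of \cite{bjs} applies to bounded sequences as well, and so is not a special case of Theorem \ref{d2d}. It follows from the same construction.

\begin{thm}[{\cite[Theorem 3.6]{bjs}}]\label{cons}
In Theorem \ref{d2d}, the assumption that $\boldsymbol\la$ and $\mathbf d$ are unbounded may be replaced by $\liminf_{k\to\infty}\delta_k=0$.
\end{thm}

\begin{proof}
If $\boldsymbol\la$ is unbounded, then $d_k\ge\frac1k\sum_{i\le k}\la_i\to\infty$, and Theorem \ref{d2d} applies. So assume that $L=\lim\la_i<\infty$. Since $\delta_k/k\to\lim d_i-L$, we also have $\lim d_i=L$.

Run the construction of Section \ref{S3} with \eqref{rule} replaced by $\la^{(n)}_m\ge d_m$, without requiring the entries to be positive or unbounded. Each step preserves \eqref{inv} as before. Moreover, $\delta^{(n+1)}_k$ equals either $\delta^{(n)}_k-\delta^{(n)}_n$ or $\delta^{(n)}_k$, so $\delta^{(n)}_k\le\delta_k$ at every stage. It follows that $m(n)$ always exists, since otherwise $\delta_k\ge\delta^{(n)}_k\ge\delta^{(n)}_{n+1}>0$ for all $k>n$. When $\la^{(n)}_n=d_n$, we use the trivial move $e=u$, $w=v$. Define $t_n$ and $r_n$ as before. The proof of \eqref{rec} is unchanged, so it suffices to show that $r_i=0$ for each $i$.

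Put $s_n=L-\la^{(n)}_n=(L-d_n)+\delta^{(n)}_n\ge0$. By the minimality of $m(n)$,
\[
\delta^{(n)}_n\le\delta^{(n)}_k\le\delta_k\qquad\text{for }n\le k<m(n).
\]
Let $n_0=i$ and $n_{j+1}=m(n_j)$. The finite intervals $[n_j,n_{j+1})$ cover all $k\ge i$, and hence $\liminf_{j\to\infty}s_{n_j}=0$.

Since $\la^{(n)}_n\le d_n$, formula \eqref{update} shows that $\la^{(n)}_k$ is nonincreasing in $n\le k$. In particular, $\la^{(n)}_k\le L$. With $m=m(n)$, inequality \eqref{weight} now yields
\begin{align*}
t_ns_n&=t_n\big(L-\la^{(n)}_m\big)+t_n\big(\la^{(n)}_m-\la^{(n)}_n\big)\\
&\le\big(L-\la^{(n)}_m\big)+\big(d_n-\la^{(n)}_n\big)=L-\la^{(n+1)}_m\le s_m.
\end{align*}
Together with \eqref{rec} this gives $r_ns_n\le r_{m(n)}s_{m(n)}$. Thus $r_is_i\le s_{n_j}$ for all $j$, and so $r_is_i=0$. If $s_i>0$, then $r_i=0$. If $s_i=0$, then $\la^{(i)}_i=d_i$, so $e_i=f^{(i)}_i$ and again $r_i=0$.
\end{proof}

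\end{document}
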